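\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{Exponential bottleneck for collisional cooling of a single-component Fermi gas near a $p$-wave Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study loss and cooling of a uniform gas near a narrow $p$-wave Feshbach resonance, using a kinetic form of the cascade model that holds for any ratio $r$ of elastic to inelastic collision rates. The gas is usually taken to be thermalized once $r\gg1$. We show that thermalization requires $\ln r\gtrsim\eta$, where $\eta\gg1$ is the resonance energy in units of the initial thermal energy. Below this threshold we prove from the nonlinear equation that the loss stalls at a fraction of at most $\exp[-\frac12(\sqrt\eta-\sqrt{\ln(1+r)})^2+o(\eta)]$. The cooling stays exponentially small far beyond the nominal loss time. First-order perturbation theory in the loss probability locates the same boundary from the other side. We also prove that, for $\eta>3$ and every $r$, the gas converges to a non-thermal steady state, and we give an explicit lower bound on the surviving fraction.
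\end{abstract}

\maketitle

\section{Introduction}

Near a magnetic Feshbach resonance, ultracold collisions are governed by a molecular level whose energy $E_{\rm r}$ is set by the field~\cite{Chin}. If this level is narrow and lies above threshold, it acts only on pairs of matching relative energy. Identical fermions are a natural example, because the $p$-wave centrifugal barrier keeps the level narrow~\cite{Regal,Zhang}. In the lowest hyperfine state, their loss is described by a cascade: two atoms form a dimer, which either breaks up or is quenched by a third atom~\cite{Li,Waseem}.

Loss at a selected energy can cool a gas. Mathey \textit{et al.}~\cite{Mathey} proposed such a scheme and required, for thermal equilibrium, that the ratio $r$ of elastic to inelastic rates be large. The scheme was optimized in Ref.~\cite{Nuske}, and cooling by three-body loss was observed in a trapped two-component gas~\cite{Peng}. Welz \textit{et al.}~\cite{Welz} examined two limits of the $p$-wave cascade. For $r\gg1$ they assumed a Maxwell distribution and obtained cooling, with a gain in phase-space density for $\eta=E_{\rm r}/k_{\rm B}T>9/2$. For $r\ll1$ they found numerically a non-thermal steady state. Thermal averages remain in use for modelling the cascade~\cite{Yu}.

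The mean collision rate can, however, be a poor measure of thermalization. Activated chemical reactions are known to perturb the Maxwell distribution~\cite{Prigogine,Shizgal}. Top \textit{et al.}~\cite{Top} noted that off-resonant $p$-wave collisions populate slow velocities four times more slowly than $s$-wave collisions of the same mean rate. Gao and Yan~\cite{Gao} tested the thermal assumption for non-resonant two-body $p$-wave loss. To our knowledge, its range of validity for the resonant cascade has not been determined.

In this paper we treat the cascade model at arbitrary $r$ without assuming that the gas stays thermal. We find that the delay of the slow atoms is exponential in $\eta$. It moves the boundary of the thermalized regime from $r\sim1$ to $\ln r\sim\eta$. In the wide range between the two, almost every collision is elastic, yet the predicted cooling does not occur. We further show that the non-thermal steady state is the final state for every $r$ when $\eta>3$.

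Section~\ref{model} sets up the kinetic equation. The boundary of the thermalized regime is the subject of Sec.~\ref{thermal}, and the steady state that of Sec.~\ref{steady}. Section~\ref{concl} summarizes the results and their limits. The longer proofs are in the appendices.

\section{Kinetic cascade model}\label{model}

We consider a non-degenerate gas of density $n$ in a box at fixed magnetic field, under the assumptions of Ref.~\cite{Welz}. Dimers form only at relative energy $E_{\rm r}$ and break up at the rate $\Gamma_{\rm r}$. They are quenched at the velocity-independent rate $\Lambda_{\rm ad}n$, which removes three atoms. Their population follows that of the atoms adiabatically. A dimer is therefore lost with probability
\begin{equation}
p=\frac{\Lambda_{\rm ad}n}{\Gamma_{\rm r}+\Lambda_{\rm ad}n}=\frac1{1+r\,n_0/n},
\qquad r=\frac{\Gamma_{\rm r}}{\Lambda_{\rm ad}n_0},
\end{equation}
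where $n_0=n(0)$. We write $p_0=1/(1+r)$ and, from now on, $\eta=E_{\rm r}/k_{\rm B}T_0$ with $T_0$ the initial temperature.

We measure velocities in units of $\sqrt{E_{\rm r}/m}$. A resonant pair then has velocities $\boldsymbol V\pm\boldsymbol\omega$, where $\boldsymbol\omega$ is a unit vector. An atom with $\e=v^2$ has kinetic energy $\e E_{\rm r}/2$. The velocity distribution $f$ is measured in units of its initial peak value, so it starts from $M=e^{-\eta\e/2}$. With the coupling strength absorbed in the unit of time, it obeys
\begin{align}
\partial_tf&=(1-p)\,Q[f]-f\,\nu[f]-\frac{p\,R[f]}{2n}\,f,\label{kin}\\
\nu[f](\boldsymbol v)&=\big\langle f(\boldsymbol v+2\boldsymbol\omega)\big\rangle,\qquad
R[f]=\int f\,\nu[f]\,d^3v,\\
Q[f](\boldsymbol v)&=\big\langle 3(\boldsymbol\omega\cdot\boldsymbol\omega')^2
f(\boldsymbol v-\boldsymbol\omega'+\boldsymbol\omega)\,f(\boldsymbol v-\boldsymbol\omega'-\boldsymbol\omega)\big\rangle .
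\end{align}
The brackets average over the unit vectors. The three terms describe break-up, dimer formation, and loss of the third atom. We use the angular distribution of an unsplit $p$-wave resonance; all proofs also apply to isotropic break-up.

Integration gives $\dot n=-\frac32pR$, which for a Maxwellian is the rate equation of Ref.~\cite{Welz}. For $r=0$, Eq.~\eqref{kin} is their non-thermal equation (B1). Initially $n_0=(2\pi/\eta)^{3/2}$ and $R_0=(\pi/\eta)^{3/2}e^{-\eta}$, so the nominal loss time is
\begin{equation}
t_{\rm L}=\frac{n_0}{|\dot n(0)|}=\frac{2^{5/2}}3\,(1+r)\,e^{\eta}.
\end{equation}

The third atom can be eliminated exactly. We put $f=AF$ and $d\tau=A\,dt$, with $A=(N/n_0)^{1/2}$ and $N=\int F\,d^3v$. Then
\begin{equation}
\partial_\tau F=(1-p)\,Q[F]-F\,\nu[F],\qquad \frac n{n_0}=\Big(\frac N{n_0}\Big)^{3/2},\qquad \tau\le t .\label{red}
\end{equation}
Indeed $dN/d\tau=-pR[F]$, so the derivative of $A$ reproduces the last term of Eq.~\eqref{kin}. Equation~\eqref{red} has the form of probabilistic ballistic annihilation~\cite{Coppex}, with collisions at a single relative speed. Below, $R$ means $R[F]$.

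Since $F$ is isotropic, we label a pair by its total energy $s=2+2V^2$ and the energy $\e=1+V^2+2V\mu$ of one atom. Here $\mu$ is the cosine of the angle between $\boldsymbol V$ and $\boldsymbol\omega$. Thus $\e$ is uniform on $I_s=[(1-V)^2,(1+V)^2]$. We define
\begin{equation}
x=F(\e)F(s-\e),\qquad \Sigma\varphi=\varphi(\e)+\varphi(s-\e),\qquad
\pair{G}=\frac\pi4\int_2^\infty\!ds\int_{I_s}\!d\e\,G .
\end{equation}
Then $R=\pair{x}$, and for a test function $\varphi$,
\begin{equation}
\frac d{d\tau}\int\varphi F\,d^3v=\frac12\pair{x\,[(1-p)\K\Sigma\varphi-\Sigma\varphi]}.\label{weak}
\end{equation}
The operator $\K$ averages over the outgoing $\mu'$ at fixed $s$. By the addition theorem its kernel is $1+2P_2(\mu)P_2(\mu')$, which is symmetric and lies in $[0,3]$. Its eigenvalue is $1$ on constants, $2/5$ on $P_2$, and $0$ otherwise.

The choice $\varphi=\e$ shows that the energy removed, $W=\int\e\,(M-F)\,d^3v$, satisfies
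\begin{equation}
\frac{dW}{d\tau}=\frac p2\pair{xs}\ge pR,\qquad\text{hence}\qquad n_0-N\le W\le\frac{3n_0}\eta .\label{W}
\end{equation}
We assume $\eta>3$ throughout. Equation~\eqref{red} then has a unique positive solution for all times (Appendix~\ref{exist}).

\section{Results}

\subsection{Boundary of the thermalized regime}\label{thermal}

A simple estimate shows what to expect. An atom of speed $a<1$ is resonant only with atoms faster than $2-a$. It therefore collides once in a time of order $e^{\eta(2-a)^2/2}$. The atoms faster than $a$ make up a fraction of order $e^{-\eta a^2/2}$, and the loss exhausts their excess energy in a time of order $t_{\rm L}e^{-\eta a^2/2}$. The two times are equal when
\begin{equation}
\ln(1+r)=\eta\,(1-a)^2 .\label{edge}
\end{equation}
Slower atoms cannot resupply the resonant tail in time. The whole gas takes part, $a\to0$, only if $\ln r$ reaches $\eta$.

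This estimate uses Maxwellian rates, although the loss changes the tail. The following statement makes no such assumption.

\begin{result}\label{R1}
For every $\gamma\in(0,1)$ there is a $\delta>0$ with the following property. Let $a\in(0,1)$, let $\eta$ be large enough (depending only on $\gamma$ and $a$), and suppose that
\begin{equation}
\ln(1+r)\le\eta\,[(1-a)^2-\gamma].\label{hyp}
\end{equation}
Then the density and the mean kinetic energy per atom $\bar E$ satisfy
\begin{equation}
1-\frac{n(t)}{n_0}\le\eta\,e^{-\eta a^2/2},\qquad
\Big|\frac{\bar E(t)}{\bar E(0)}-1\Big|\le\eta\,e^{-\eta a^2/2}
\qquad\text{for }0\le t\le t_{\rm L}\,e^{\eta(\delta-a^2/2)} .\label{main}
\end{equation}
\end{result}

The proof, in Appendix~\ref{proof1}, bounds the energy that slow atoms can pass to the tail by the entropy produced. The result has two consequences. Let $\kappa=\ln(1+r)/\eta<1$ be fixed.

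First, take $a=1-\sqrt{\kappa+\gamma}$ with $\gamma$ arbitrarily small. The lost fraction is then bounded by
\begin{equation}
\exp\Big[-\tfrac12\big(\sqrt\eta-\sqrt{\ln(1+r)}\big)^2+o(\eta)\Big].\label{law}
\end{equation}
For each $\gamma$, the bound~\eqref{main} persists up to a time at which the initial loss rate would have removed exponentially more atoms.

Second, take $\gamma=(1-\kappa)/2$ and $a^2=2c$, with $c>0$ so small that $2c\le\delta$ and Eq.~\eqref{hyp} holds. Then $n$, $\bar E$, and the phase-space density $\rho\propto n/\bar E^{3/2}$ change by a relative amount $O(\eta e^{-c\eta})$ up to $t=t_{\rm L}e^{c\eta}$. The thermalized equations of Ref.~\cite{Welz} predict otherwise. For $\vartheta=E_{\rm r}/k_{\rm B}T$ and $r\gg1$ they read
\begin{equation}
t_{\rm L}\dot\vartheta=\frac29\,\vartheta\Big(\vartheta-\frac32\Big)\Big(\frac n{n_0}\Big)^2\Big(\frac\vartheta\eta\Big)^{3/2}e^{\eta-\vartheta},\qquad
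\frac n{n_0}=\Big(\frac{1-3/2\eta}{1-3/2\vartheta}\Big)^3 .\label{th}
\end{equation}
At the same time they give $\vartheta=(1+c)\eta+O(\ln\eta)$, so that $\rho$ would grow by the factor $(1+c)^{3/2}$. The thermalized description thus fails for every $\kappa<1$, even though $r$ is exponentially large for $\kappa>0$.

To test whether Eq.~\eqref{edge} is the actual boundary, we expand the solution in $p_0$ at fixed $\eta$ and $\tau$,
\begin{equation}
R(\tau)=R_0\,[\,1-2p_0X(\tau)+O(p_0^2)\,].\label{X}
\end{equation}

\begin{result}\label{R2}
For every $a\in(0,1)$ there is a constant $C_a$ such that, for large $\eta$ and all $\tau\ge0$,
\begin{equation}
0\le p_0X(\tau)\le\eta^{C_a}\Big[\frac{e^{\eta(1-a)^2}}{1+r}+\frac\tau{t_{\rm L}}\,e^{\eta a^2/2}\Big].\label{lin}
\end{equation}
\end{result}

The proof is in Appendix~\ref{proof2}. When $\ln(1+r)$ exceeds $\eta(1-a)^2$, the first-order correction to the collision rate is negligible until $\tau\sim t_{\rm L}e^{-\eta a^2/2}$, to exponential accuracy. At this order the loss therefore proceeds unhindered up to the fraction~\eqref{law}. For $\kappa>1$ we may take $a$ arbitrarily small, and no exponential bottleneck remains. Results~\ref{R1} and~\ref{R2} thus approach the curve~\eqref{edge} from opposite sides. We have not bounded the remainder in Eq.~\eqref{X} uniformly in $\eta$, so sharpness is established at first order only.

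\subsection{Non-thermalized steady state}\label{steady}

We now turn to infinite times and to bounds that hold at finite $\eta$. Let $\psi(b)$ be the Maxwell average of $(\e-b)_+=\max(\e-b,0)$,
\begin{equation}
\psi(b)=\frac2\eta\Big[\Big(\frac32-y\Big)\,{\rm erfc}\sqrt y+3\sqrt{\frac y\pi}\,e^{-y}\Big],\qquad y=\frac{\eta b}2 .
\end{equation}

\begin{result}\label{R3}
For $\eta>3$ and every $r\ge0$, the distribution $f(t)$ converges in $L^1$ to a limit that vanishes at kinetic energies above $E_{\rm r}/2$. Its density satisfies $n_\infty\ge n_0(1-3/\eta)^{3/2}$. More precisely, with $\bar r=r(1-3/\eta)^{-3/2}$,
\begin{equation}
\frac{n_\infty}{n_0}\ge\Big[1-\frac{\psi(b)}{1-b}\Big]_+^{3/2}
\quad\text{for every }b\in[0,1)\text{ with }\;3\bar r\,b^2\le8(1-\sqrt b)^3 .\label{surv}
\end{equation}
\end{result}

The first bound follows from Eqs.~\eqref{red} and~\eqref{W}. It implies $(1-p)/p\le\bar r$. For the second, we insert $\varphi=(\e-b)_+=\e-b+(b-\e)_+$ in Eq.~\eqref{weak}. We have $\Sigma\varphi\ge s-2b$ and
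\begin{equation}
\K\Sigma\varphi\le s-2b+\frac{3\,[b-(1-V)^2]_+^2}{4V}.
\end{equation}
The last term vanishes unless $V>1-\sqrt b$. By the condition on $b$, its product with $1-p$ is then at most $2pV^2$. The square bracket in Eq.~\eqref{weak} is therefore at most $-2p(1-b)$, so
\begin{equation}
\frac d{d\tau}\int\varphi F\,d^3v\le(1-b)\frac{dN}{d\tau}.
\end{equation}
Integration gives $(1-b)(n_0-N)\le n_0\psi(b)$, which is Eq.~\eqref{surv}.

To prove convergence, we note that $p\ge1/(1+\bar r)$ and $\int pR\,d\tau\le n_0$, so $R$ is integrable in time. Since $\|\partial_\tau F\|_1\le2R$, the solution has an $L^1$ limit $F_\infty$. Fatou's lemma, along a sequence of times with $R\to0$, gives $R[F_\infty]=0$. For each $k\ge1$, any two speeds in $(k,k+2)$ can form a resonant pair. Hence $F_\infty=0$ almost everywhere for $\e>1$. Finally $A$ has a positive limit, so the same conclusions hold for $f$.

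The steady state found numerically in Ref.~\cite{Welz} for $r\ll1$ is thus not special to that limit. For any fixed $r$, Eq.~\eqref{surv} shows that the total loss is exponentially small in $\eta$ at all times. Equation~\eqref{th} would instead lead to $T\to0$, with a lost fraction $1-(1-3/2\eta)^3\simeq9/(2\eta)$.

\section{Conclusion}\label{concl}

The ratio $r$ plays two roles in the cascade model. The density dependence of the initial loss rate changes from $n^2$ to $n^3$ at $r\sim1$. Thermalization requires much more, namely $\ln r\gtrsim E_{\rm r}/k_{\rm B}T$. A three-body density dependence is therefore no evidence that the gas remains thermal. On the timescales of Result~\ref{R1}, resonant collisions do not cool a thermal sample whose $k_{\rm B}T$ is below $E_{\rm r}/\ln r$ by a fixed factor.

This affects the efficiency $\eta/3-3/2$ of the thermalized theory~\cite{Welz}, which is high only at large $\eta$. Realizing it requires an exponentially large $r$ or a separate means of thermalization. The second resonance proposed by Mathey \textit{et al.}~\cite{Mathey} is one such means.

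Two mathematical questions remain open: a nonlinear converse of Result~\ref{R1}, and the extension of Eq.~\eqref{law} to infinite times. Our results also do not cover harmonic traps, field ramps, or degenerate gases. They are therefore not in conflict with the cooling reported in Refs.~\cite{Mathey,Peng}.

\appendix

\section{Application to lithium and range of the model}

For the 159~G resonance of $^6$Li, Welz \textit{et al.}~\cite{Welz} extracted $0.1\lesssim r\lesssim7$ for $3/2\le\eta\le10$ from the data of Ref.~\cite{Waseem}. In the range $\eta>9/2$ needed for a gain in phase-space density, one has $e^\eta>90$, far above these values. Result~\ref{R1} is asymptotic and gives no numbers at such $\eta$, but Result~\ref{R3} does. For $\eta=10$ and $r=7$, the choice $b=0.19$ is admissible and gives $n_\infty/n_0\ge0.74$. Equation~\eqref{th} gives $0.61$.

Like Ref.~\cite{Welz}, we have neglected collisions in the wings of the resonance. Their importance can be estimated from the Breit--Wigner rate with width $\Gamma_{\rm r}(E/E_{\rm r})^{3/2}$. To leading order in $1/\eta$, their thermal rate relative to the resonant rate is $(3/\pi)(\hbar\Gamma_{\rm r}/E_{\rm r})\,\eta^{-4}e^\eta$. At fixed width they eventually dominate as $\eta$ grows. Our statements therefore concern the narrow-resonance limit, taken before $\eta\to\infty$. In a real gas, these collisions limit the lifetime of the steady state and may sustain cooling that resonant collisions cannot.

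\section{Proof of Result~\ref{R1}}\label{proof1}

We set
\begin{equation}
b=a^2,\qquad \sigma=1/\eta,\qquad n_b=a\,\eta^{-1}e^{-\eta b/2},\qquad
S=\{s:(1-V)^2\le b\}.
\end{equation}
The set $S=[2+2(1-a)^2,\,2+2(1+a)^2]\subset[2,10]$ contains all collisions that involve an atom slower than $a$. Equation~\eqref{hyp} implies $1-b\ge1-a\ge\sqrt\gamma$, and $V\ge\sqrt\gamma$ on $S$. Constants $C$ depend only on $\gamma$.

We use the relative entropy and its production, which are standard tools of kinetic theory~\cite{Villani}. With $h=F/M$ and $j(h)=h\ln h-h+1$, let
\begin{equation}
H=\int Mj(h)\,d^3v=2\pi\int_0^\infty\!\sqrt\e\,Mj(h)\,d\e .
\end{equation}
Let $z_s(\e)=\sqrt x$, let $\bar z_s$ be its mean on $I_s$, and put
\begin{equation}
d_s=\int_{I_s}(z_s-\bar z_s)^2d\e,\qquad D=\int_2^\infty d_s\,ds .
\end{equation}
We work on a time interval on which
\begin{equation}
H\le\theta^2n_b/10,\label{boot}
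\end{equation}
where $\theta\le1/10$ is fixed in step 2 and depends only on $\gamma$. Step 4 shows that this interval includes all the times in Eq.~\eqref{main}.

\subsection{Entropy balance}

Equation~\eqref{weak} with $\varphi=\ln h$ gives
\begin{equation}
\frac{dH}{d\tau}=-\frac{1-p}2\pair{x(1-\K)\ln x}+\frac p2\pair{x\ln(e^{-\eta s/2}/x)} .
\end{equation}
In the first term we symmetrize and use $(x-x')\ln(x/x')\ge4(\sqrt x-\sqrt{x'})^2$, together with the gap $3/5$ of $1-\K$. In the second we use $x\ln(y/x)\le\ell x+ye^{-\ell}$ with $\ell=2\delta\eta$. With Eq.~\eqref{W} and $p\le p_0$, we obtain
\begin{equation}
\frac{dH}{d\tau}\le-\frac{3\pi}{10}(1-p)D+\delta\eta\,\frac{dW}{d\tau}+p_0R_0e^{-2\delta\eta}.\label{H}
\end{equation}

\subsection{Collisions of slow atoms are rare or produce entropy}

We claim that for $s\in S$,
\begin{equation}
\bar z_s^2\le e^{-\eta s/2+\gamma\eta/2}+10\,\theta^{-2}\eta\,(d_s+d_{s+\sigma}).\label{chain}
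\end{equation}
Suppose that $\bar z_s^2$ exceeds the second term, since otherwise there is nothing to prove.

The lower end of $I_s$ has derivative $(V-1)/2V\le1/2$ with respect to $s$. Hence $[b,s-b]\subset I_s$ and $[b+\sigma,s-b]\subset I_{s+\sigma}$. For $\e\in J=[b,s-b-\sigma]$ the common partner $s-\e$ cancels in the ratio
\begin{equation}
\frac{z_{s+\sigma}(\e+\sigma)}{z_s(\e)}=e^{-1/4}\sqrt{\frac{h(\e+\sigma)}{h(\e)}} .\label{ratio}
\end{equation}

We define two exceptional sets. Let $B\subset J$ be the set where $|z_s(\e)-\bar z_s|$ or $|z_{s+\sigma}(\e+\sigma)-\bar z_{s+\sigma}|$ exceeds $\theta\bar z_s$. Chebyshev's inequality gives $|B|\le\sigma/10$. Let $B_0\subset[b,b+2\sigma]$ be the set where $|\sqrt h-1|>\theta$. Since $j(h)\ge(\sqrt h-1)^2$, we have $H\ge\eta n_b\theta^2|B_0|$, so Eq.~\eqref{boot} gives $|B_0|\le\sigma/10$.

The residues modulo $\sigma$ that meet $B\cup B_0$ have measure at most $\sigma/5$. We can therefore choose $\e_0\in[b,b+\sigma)$ such that neither $\e_0$ nor $s-\e_0$ has such a residue. Equation~\eqref{ratio} at $\e_0$ gives
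\begin{equation}
\bar z_{s+\sigma}\le\Big[e^{-1/4}\frac{(1+\theta)^2}{1-\theta}+\theta\Big]\bar z_s .
\end{equation}
Using Eq.~\eqref{ratio} again, we find $h(\e+\sigma)\le e^{C_0\theta}h(\e)$ for every $\e\in J\setminus B$, with an absolute constant $C_0$.

The point $s-\e_0$ is reached from a point of $[b,b+\sigma)\setminus B_0$ in at most $10\eta$ such steps, none of which starts in $B$. Hence
\begin{equation}
(1-\theta)^2\bar z_s^2\le e^{-\eta s/2}h(\e_0)h(s-\e_0)\le(1+\theta)^4e^{-\eta s/2+10C_0\theta\eta}.
\end{equation}
We fix $\theta$ with $10C_0\theta\le\gamma/4$. This proves Eq.~\eqref{chain} for large $\eta$.

\subsection{Energy available to the loss}

We define $\Phi=\int\varphi F\,d^3v$, with
\begin{equation}
\varphi=(\e-b)_+-\lambda(\e),\qquad \lambda(\e)=\big[b-8\sigma-(2-\sqrt\e)^2\big]_+ .
\end{equation}
The term $\lambda$ accounts in advance for the energy that a very fast atom will return to a slow partner. We write $\varphi=\e-b+\chi$ with $\chi=(b-\e)_+-\lambda$. Equation~\eqref{weak} becomes
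\begin{equation}
\frac{d\Phi}{d\tau}=-\frac p2\pair{x\Sigma\varphi}+\frac{1-p}2\Big[\pair{x\K\Sigma\chi}-\pair{x\Sigma\chi}\Big].\label{Phi0}
\end{equation}
We bound the three terms in turn.

(i) For $\e\le1$ we have $\lambda=0$ and $\varphi\ge0$. For $\e\ge1$, the inequality $\e+(2-\sqrt\e)^2\ge2$ gives $\varphi\ge1-b$. Also $\varphi\ge\e-2$, so $\varphi\ge(1-b)\e/3$. The faster atom of a pair has $\e\ge s/2\ge1$. Therefore $\Phi\ge0$ and $\Sigma\varphi\ge\sqrt\gamma\,s/6$.

(ii) The function $\Sigma\chi$ can be positive only if the slower atom has $\e<b$, which requires $s\in S$. Its partner has speed $w=\sqrt{s-\e}\in[1,1+V]$, and
\begin{equation}
\e-(2-w)^2=2(1+V-w)(V+w-1)\ge\frac V{1+V}\big[\e-(1-V)^2\big].
\end{equation}
It follows that $\Sigma\chi\le8\sigma-\frac12\sqrt\gamma\,[\e-(1-V)^2]$. The positive part of $\Sigma\chi$ thus has height and width at most $C/\eta$. Since the kernel of $\K$ is at most $3$, we get $\K\Sigma\chi\le C/\eta^2$ on $S$, and $\K\Sigma\chi\le0$ elsewhere. On $S$ we also have $\int_{I_s}x\,d\e\le8\bar z_s^2+d_s$. Equation~\eqref{chain} then gives
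\begin{equation}
\pair{x\K\Sigma\chi}\le Ce^{-\eta[1+(1-a)^2-\gamma/2]}+CD/\eta .
\end{equation}

(iii) We show that $\pair{x\Sigma\chi}\ge0$. By symmetry,
\begin{equation}
\pair{x\Sigma\chi}=\frac\pi2\int_0^\infty\!d\e_*\,F(\e_*)\int_{\e_1}^{(2+\sqrt{\e_*})^2}\!d\e\,F(\e)\,[(b-\e)_+-\lambda(\e_*)],
\end{equation}
where $\e_1=(2-\sqrt{\e_*})^2$. Only values $\e_*$ with $\lambda(\e_*)>0$ need attention. For these, $\e_1<b-8\sigma$ and the square bracket is at least $8\sigma-(\e-\e_1)$. The inner integral is then at least
\begin{equation}
6\sigma\int_{\e_1+\sigma}^{\e_1+2\sigma}F\,d\e-\int_{\e_1+8\sigma}^\infty(\e-\e_1-8\sigma)F\,d\e .\label{inner}
\end{equation}
The function $\sqrt\e M$ decreases on $[\sigma,b]$ and equals $\eta n_b$ at $b$. Equation~\eqref{boot} therefore gives
\begin{equation}
\int_{\e_1+\sigma}^\infty Mj(h)\,d\e\le\frac{H}{2\pi\sqrt{\e_1+\sigma}}\le\frac{\sigma M(\e_1)}{20}.
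\end{equation}
We now use Young's inequality $hy\le j(h)+e^y-1$. With $y=-1$ it gives $h\ge\frac12-j(h)$, so the first term of Eq.~\eqref{inner} is at least
\[
6\Big(\frac1{2e}-\frac1{20}\Big)\sigma^2M(\e_1)>\frac34\sigma^2M(\e_1).
\]
With $y=\eta(\e-\e_1-8\sigma)/4$, it bounds the subtracted integral by
\[
4\Big(\frac1{20}+4e^{-4}\Big)\sigma^2M(\e_1)<\frac12\sigma^2M(\e_1).
\]
Expression~\eqref{inner} is thus positive.

Inserting (i)--(iii) in Eq.~\eqref{Phi0} and using Eq.~\eqref{W}, we arrive at
\begin{equation}
\frac{d\Phi}{d\tau}\le-\frac{\sqrt\gamma}6\frac{dW}{d\tau}+\frac C\eta(1-p)D+Ce^{-\eta[1+(1-a)^2-\gamma/2]}.\label{Phi}
\end{equation}

\subsection{Closing the estimate}

Let $\delta\le\gamma/4$ and $\tau\le t_{\rm L}e^{\eta(\delta-b/2)}$. For large $\eta$, the last term of Eq.~\eqref{H} integrates to at most $\delta n_b$. By Eq.~\eqref{hyp}, the last term of Eq.~\eqref{Phi} integrates to at most $n_b/\eta$. Moreover $H(0)=0$, and $\Phi(0)\le Cn_b/\eta$ once $\eta b\ge1$. Hence
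\begin{align}
H+\frac{3\pi}{10}\int_0^\tau(1-p)D\,d\tau'&\le\delta\,(\eta W+n_b),\\
\frac{\sqrt\gamma}6\,\eta W&\le Cn_b+C\delta\,(\eta W+n_b).
\end{align}
For $C\delta\le\sqrt\gamma/12$ this gives $W\le C_1n_b/\eta$ and $H\le\delta(C_1+1)n_b$, where $C_1$ depends only on $\gamma$. We fix $\delta$ so that also $\delta(C_1+1)\le\theta^2/20$. Then Eq.~\eqref{boot} holds with a margin of a factor two, and by continuity it holds on the whole interval.

The initial energy is $3n_0/\eta$, and $n_b/n_0\le\sqrt\eta\,e^{-\eta b/2}$. By Eq.~\eqref{W}, the energy and the atom number of $F$ both change by a relative amount of at most $C\sqrt\eta\,e^{-\eta b/2}$. The distributions $f$ and $F$ have the same energy per atom, so Eq.~\eqref{red} yields Eq.~\eqref{main} for large $\eta$. \hfill$\square$

\section{Proof of Result~\ref{R2}}\label{proof2}

We keep the notation $b$, $\sigma$, $S$, and $J$. Let $(g,g')=\int Mgg'\,d^3v$ and $\nu_0=\nu[M]\le1$. Inserting $F=M(1-p_0u)+O(p_0^2)$ in Eq.~\eqref{weak} gives $\partial_\tau u=\nu_0-Lu$ with $u(0)=0$. Here $L$ is the bounded, non-negative, self-adjoint operator defined by
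\begin{equation}
(g,Lg)=\tfrac12\pair{e^{-\eta s/2}\,\Sigma g\,(1-\K)\Sigma g}.
\end{equation}
Thus $R_0X=(\nu_0,u)=(\nu_0,L^{-1}(1-e^{-\tau L})\nu_0)\ge0$. We put $\tau_a=e^{\eta(2-a)^2/2}$. The inequality $(1-e^{-y})/y\le2/(1+y)$ and the variational formula for the resolvent give
\begin{equation}
R_0X\le2\Big(1+\frac\tau{\tau_a}\Big)\sup_g\frac{(\nu_0,g)^2}{(g,Lg)+(g,g)/\tau_a}.\label{var}
\end{equation}

We write $\lesssim$ for inequalities up to a factor $\eta^{C_a}$. Let $s_a=2+2(1-a)^2$, and normalize the denominator in Eq.~\eqref{var} to $e^{-\eta s_a/2}$. Decompose $\Sigma g=\bar g_s+q_s(\e)$, where $\bar g_s$ is the mean on $I_s$, and let $\Delta_s=\int_{I_s}q_s^2\,d\e$. The normalization and the gap of $1-\K$ imply
\begin{equation}
(g,g)\le e^{-\eta b/2},\qquad \int_b^{b+2\sigma}g^2d\e\lesssim1,\qquad \int_2^\infty e^{-\eta(s-s_a)/2}\Delta_s\,ds\lesssim1 .\label{norm}
\end{equation}
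For $s\in S$ and $\e\in J$, the linear version of Eq.~\eqref{ratio} is
\begin{equation}
g(\e+\sigma)-g(\e)=\bar g_{s+\sigma}-\bar g_s+q_{s+\sigma}(\e+\sigma)-q_s(\e).
\end{equation}
Averaging over $[b,b+\sigma]$ gives $(\bar g_{s+\sigma}-\bar g_s)^2\lesssim1+\Delta_s+\Delta_{s+\sigma}$. We then sum at most $10\eta$ steps, using the Cauchy--Schwarz inequality, and average $\bar g_s=\Sigma g-q_s$ over $[b,s-b]$. This gives
\begin{equation}
\bar g_s^2+\int_b^{s-b}g^2d\e\lesssim1+\Delta_s+\Delta_{s+\sigma}\qquad(s\in S).\label{poinc}
\end{equation}

We split $(\nu_0,g)=\frac12\pair{e^{-\eta s/2}\Sigma g}$ into three ranges of $s$.

(i) For $s<s_a$ we have $I_s\subset[b,s_a-b]$. Averaging Eq.~\eqref{poinc} over $[s_a,s_a+\sigma]$ gives $\int_b^{s_a-b}g^2d\e\lesssim1$. This range contributes $\lesssim e^{-\eta}$.

(ii) For $s\in S$, Eqs.~\eqref{norm} and~\eqref{poinc} with $|\bar g_s|\le1+\bar g_s^2$ bound the contribution by $\lesssim e^{-\eta s_a/2}\le e^{-\eta}$.

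(iii) The remaining range has $s>4$. It contributes $(\nu_>,g)$, where $\nu_>\le1$ is the corresponding part of $\nu_0$. Since $(\nu_>,\nu_>)\le(\nu_>,1)\lesssim e^{-2\eta}$ and $(g,g)\le1$, this is again $\lesssim e^{-\eta}$.

Equation~\eqref{var} now gives $X\lesssim e^{\eta(1-a)^2}(1+\tau/\tau_a)$. Multiplying by $p_0$ and using $(1-a)^2-(2-a)^2/2=a^2/2-1$ yields Eq.~\eqref{lin}. \hfill$\square$

\section{Existence of the solution}\label{exist}

Consider continuous isotropic functions with the norm $\|F\|=\sup e^{v}|F|$. The four speeds in a collision differ by at most $2$, so $Q[F]$ and $F\nu[F]$ are bounded quadratic maps on this space. Equation~\eqref{red} therefore has a unique local solution, which depends smoothly on $p_0$. It satisfies $F\ge M\exp(-\int\nu\,d\tau)>0$, and Eq.~\eqref{W} keeps $N$ away from zero.

The faster atom of a pair has $\e\ge1$, and $\int_1^\infty F\,d\e\le N/2\pi$. For a pair that produces the speed $v$, we thus have
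\[
\big\langle F(\boldsymbol V+\boldsymbol\omega)F(\boldsymbol V-\boldsymbol\omega)\big\rangle\le\frac{N\|F\|\,e^{2-v}}{4\pi V}.
\]
Since $\langle1/|\boldsymbol v-\boldsymbol\omega'|\rangle\le1$, it follows that $\|Q[F]\|\le3e^2n_0\|F\|/4\pi$. The norm grows at most exponentially, and the solution is global. On finite time intervals $F$ decays exponentially in $v$ and $|\ln F|$ grows at most quadratically. This justifies every use of Eq.~\eqref{weak} above.

\end{document}
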